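\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large Black Hole Entropy and the Integer Area Rule\\ in Loop Quantum Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Horizon states with a given area $A$ and a given number $\nu$ of edges are counted asymptotically, uniformly in $\nu$, with the exact area spectrum of loop quantum gravity. The states gather into sharp equidistant lines if and only if $\nu\ll(A^2/\ln A)^{1/3}$, or equivalently if the entropy is much smaller than $(A\ln A)^{2/3}$. The integer quantization rule therefore has a sharp domain of validity, which excludes the state of maximum entropy. Beyond the threshold the lines leave an exponentially small periodic term in the entropy. We find its amplitude and phase for $\nu\le A^{5/7-\varepsilon}$, and prove that in this range it dominates all other oscillations.
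\end{abstract}

The idea that the horizon area takes equally spaced values goes back to Bekenstein and Mukhanov \cite{bek}. In loop quantum gravity the spacing is not equal. A surface crossed by $\nu$ edges has the area \cite{rs}
\beq\label{area}
A=\alpha\,l_p^2\,X,\qquad X=\sum_{i=1}^{\nu}\sqrt{j_i(j_i+1)},\qquad j_i=\tfrac12,1,\tfrac32,\dots
\eeq
An integer rule has nevertheless been recovered several times in an effective sense. Khriplovich \cite{khr} maximized the entropy at a fixed integer
\beq\label{n}
n=\sum_{i=1}^\nu j_i ,
\eeq
and concluded that the entropy and the area are both multiples of $n$. Equidistant bands were later seen in numerical counts for small black holes \cite{cor}, and were found to fade as the area grows \cite{bv}. When large spins dominate, the spectrum is commonly replaced by an equidistant one \cite{hol}.

Here we determine when the integer rule is true, and how it disappears. We use the model of \cite{khr}. A state is an ordered list of $\nu$ pairs $(j_i,m_i)$, where each $m_i$ takes $2j_i+1$ values and the sum (\ref{n}) is an integer. With $p=2j+1$, the area of one edge is
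\[
a_p=\sqrt{j(j+1)}=\frac p2-d_p,\qquad
d_p=\frac{p-\sqrt{p^2-1}}{2}=\frac1{4p}+O(p^{-3}),
\]
so that
\beq\label{X}
X=n+\frac\nu2-D,\qquad D=\sum_i d_{p_i}.
\eeq
Thus the whole departure from equal spacing is contained in $D$.

Fix a real value $N$ of the area, and let $W(I)$ be the number of states with $\nu$ edges and $X-N\in I$. The entropy is the logarithm of this number. The mean area of an edge is $T=N/\nu$. We assume $T\ge T_*$, where $T_*$ is any fixed number above the minimum $\sqrt3/2$. Define $\mu>0$, $\sigma$ and $W_0$ by
\[
Z(s)=\sum_{p\ge2}p\,e^{-sa_p},\quad -\frac{Z'(\mu)}{Z(\mu)}=T,\quad
\sigma^2=\nu(\ln Z)''(\mu),\quad
W_0=\frac{Z(\mu)^\nu e^{\mu N}}{2\sqrt{2\pi}\,\sigma},
\]
and put
\beq\label{par}
y=N-\frac\nu2+\frac{\nu^2}{4N},\qquad
\lambda=\frac{\nu}{T^2}=\frac{\nu^3}{N^2},\qquad
v=\frac{\lambda\ln\nu}{32}.
\eeq

\begin{theorem}
As $\nu\to\infty$, uniformly in $N\ge T_*\nu$ and in intervals $I\subset[-1,1]$,
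\beq\label{T1}
W(I)=W_0\left[\int_I e^{\mu x}\,\Theta(x+y)\,dx+o(1)\right],
\eeq
where
\[
\Theta(x)=\sum_{n\in\mathbb Z}\frac{e^{-(x-n)^2/2v}}{\sqrt{2\pi v}}
=\sum_{k\in\mathbb Z}e^{-2\pi^2k^2v+2\pi ikx}.
\]
\end{theorem}

For large $v$ the oscillation of $\Theta$ is lost in the error of (\ref{T1}). To find it, take $I=[-\Delta/2,\Delta/2]$ with a fixed $0<\Delta\le1$, and compare $W(I)$ with the full contribution of the real saddle point,
\beq\label{Wbar}
\overline W=\frac1{2\pi i}\int_{\mu-i}^{\mu+i}Z(s)^\nu e^{sN}\,\frac{\sinh(s\Delta/2)}{s}\,ds .
\eeq
This integral contains only frequencies $|{\rm Im}\,s|\le1$, well below the frequency $2\pi$ of the lines.

\begin{theorem}
Fix $\varepsilon>0$. If $v\to\infty$ and $\nu\le N^{5/7-\varepsilon}$, then
\beq\label{T2}
\ln W(I)=\ln\overline W+2\,\frac{\sin\pi\Delta}{\pi\Delta}\,e^{-V}\cos(2\pi y+\lambda\,{\rm Im}\,K)+o(e^{-V}),
\eeq
where
\[
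V=\lambda\left(\frac{\pi^2}{8}\ln T-{\rm Re}\,K\right),
\]
\[
K=\frac{5\pi^2}{16}-\frac{3\pi i}{4}+\sum_{p\ge2}\left[p\,(e^{2\pi id_p}-1)-\frac{i\pi}2+\frac{\pi^2}{8p}\right].
\]
\end{theorem}

We prove these statements step by step, from the simplest regime to the most delicate. The letters $c$ and $C$ denote positive constants independent of $N$ and $\nu$.

\bigskip

Let the $p_i$ be independent random variables with probabilities $w_p=p\,e^{-\mu a_p}/Z(\mu)$, and denote averages by $\langle\cdot\rangle$. Then $X$ has mean $N$ and variance $\sigma^2$, and exactly
\[
W(I)=W_0\int_I e^{\mu x}\,{\cal M}(dx),\qquad
{\cal M}(I)=2\sqrt{2\pi}\,\sigma\;{\rm Prob}\,(X-N\in I,\ n\in\mathbb Z).
\]
Since $\mu$ is bounded, integration by parts reduces Theorem 1 to the claim that ${\cal M}(I)-\int_I\Theta(x+y)\,dx\to0$ uniformly. Introduce
\[
\chi(\tau,\omega)=\langle e^{i\tau p/2-i\omega d_p}\rangle,\qquad
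\varphi_k(\tau)=\chi(\tau,2\pi k+\tau)=\langle e^{i\tau a_p-2\pi ikd_p}\rangle .
\]
Throughout, $|\tau|\le2\pi$ and $t=2\pi k+\tau$. We have
\beq\label{sign}
\langle(-1)^{k(p-1)}e^{ita_p}\rangle=(-1)^k\varphi_k(\tau).
\eeq
The condition $n\in\mathbb Z$ is imposed by the factor $\frac12[1+\prod_i(-1)^{p_i-1}]$. In the Fourier integral for its first term we divide the $t$ axis into the segments with even $k$, and for its second term into those with odd $k$. For $f(x)=\int h(t)e^{itx}dt$, with $h$ continuous and of compact support, this gives
\beq\label{J}
\begin{gathered}
\int f\,d{\cal M}=\sum_kJ_k,\\
J_k=\sqrt{2\pi}\,\sigma\,e^{-2\pi ik(N-\nu/2)}\int_{-2\pi}^{2\pi}h(2\pi k+\tau)\,e^{-i\tau N}\varphi_k(\tau)^\nu\,d\tau .
\end{gathered}
\eeq
To pass from such $f$ to intervals we use Selberg's functions \cite{vaa}. For every interval $I$ and every $L>0$ there are integrable $f_-\le{\bf 1}_I\le f_+$ whose transforms $h_\pm$ vanish outside $[-L,L]$, with $\int(f_+-f_-)\,dx=4\pi/L$.

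It is enough to prove Theorem 1 along sequences on which each of $T$ and $v$ either stays bounded or tends to infinity.

The simplest case is that of bounded $T$. Then $v\to\infty$, $\Theta\to1$, and $\mu$ stays in a compact subset of $(0,\infty)$. The numbers $a_2,a_3,a_4$ are linearly independent over the rationals, so by (\ref{sign}) we have $|\varphi_k(\tau)|<1$ unless $k=\tau=0$. By compactness, everything outside a small neighbourhood of this point contributes $O(\sigma e^{-c\nu})$ to (\ref{J}). Inside it, with $\tau=u/\sigma$, the function $e^{-i\tau N}\varphi_0^\nu$ is bounded by $e^{-cu^2}$ and tends to $e^{-u^2/2}$. Hence $\int f\,d{\cal M}\to2\pi h(0)=\int f\,dx$. Selberg's functions give ${\cal M}(I)\to|I|$, and the convergence is uniform in $I$ by monotonicity.

From now on $T\to\infty$. For $s\to0$ with $|\arg s|\le\pi/4$, the relation $e^{-sa_p}=e^{-sp/2}[1+O(|s|/p)]$ gives
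\beq\label{sums}
\begin{gathered}
Z(s)=\frac4{s^2}+O(1),\qquad
\sum_{p\ge2}e^{-sa_p}=\frac2s-\frac32+O(|s\ln s|),\\
\sum_{p\ge2}\frac{e^{-sa_p}}p=\ln\frac2s-1+O(|s|).
\end{gathered}
\eeq
These expansions may be differentiated inside the sector, by Cauchy's formula. Therefore
\beq\label{w}
\begin{gathered}
\mu=\frac2T+O(T^{-3}),\qquad \sigma^2=\frac{\nu T^2}2\,[1+O(T^{-2})],\\
w_p=\frac p{T^2}\,e^{-\mu p/2}\,[1+O(T^{-1})],\qquad
\langle d_p\rangle=\frac1{4T}+O(T^{-2}).
\end{gathered}
\eeq

We need three estimates of $\chi$ and $\varphi_k$. For any real phases $\psi_p$,
\beq\label{cos}
1-|\langle e^{i\psi_p}\rangle|=\min_\psi\sum_pw_p\,[1-\cos(\psi_p-\psi)].
\eeq
Keep only the terms $T\le p\le2T$, and use $1-\cos(x+e)\ge\frac12(1-\cos x)-\frac12e^2$ with $e=-\omega d_p$. Summing the geometric series in $e^{i\tau p/2}$, we get the first estimate,
\beq\label{E1}
1-|\chi(\tau,\omega)|\ge c\,\xi(\tau)-C\omega^2/T^2,\qquad \xi(\tau)=\min(\tau^2T^2,1).
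\eeq

Next, let $q_p$ be finitely many integers with $\sum q_p=\sum pq_p=0$, and let $\psi_p=ta_p+\pi k(p-1)$ be the phases in (\ref{sign}). The triangle and Cauchy--Schwarz inequalities give, for every $\psi$,
\beq\label{rel}
\Big|1-\exp\Big(it\sum q_pa_p\Big)\Big|^2\le2\Big(\sum q_p^2\Big)\sum_{q_p\ne0}[1-\cos(\psi_p-\psi)].
\eeq
Apply this to the combinations $a_p-2a_{2p}+a_{3p}\sim-1/(12p)$ with $\sqrt T\le p\le T$. If $|t|\le\sqrt T$, the left side is at least $ct^2/p^2$. The three weights are at least $cp/T^2$, and an integer belongs to at most three of the triples. Summing over $p$ in (\ref{cos}), we obtain the second estimate,
\beq\label{E2}
1-|\varphi_k(\tau)|\ge c\,t^2\,T^{-2}\ln T,\qquad|t|\le\sqrt T .
\eeq

The third estimate is
\beq\label{E3}
\int_{-2\pi}^{2\pi}|\varphi_k(\tau)|^2d\tau\le C\sum_pw_p^2\le\frac CT,
\eeq
and the same holds for $\chi(\tau,\omega)$ at fixed $\omega$. To see this, majorize the interval of integration by $2[\sin(\tau/8)/(\tau/8)]^2$. The cross terms vanish, because the frequencies $a_p$, or $p/2$, are at least $1/2$ apart. It follows that a set on which $|\varphi_k|\le e^{-c}$ contributes only $O(\sqrt\nu\,e^{-c\nu})$ to $\sigma\int|\varphi_k|^\nu d\tau$, and likewise for $\chi$.

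We now combine the estimates. Use (\ref{E1}) alone if $k=0$ or $|\tau|\ge1$, and the average of (\ref{E1}) and (\ref{E2}) otherwise. For $|k|\le\sqrt T/13$ this gives, with constants independent of $k$,
\beq\label{E4}
1-|\varphi_k(\tau)|\ge c\left[\xi(\tau)+k^2T^{-2}\ln T\right].
\eeq
By (\ref{E3}) and (\ref{E4}) we have $\sigma\int|\varphi_k|^{\nu/2}d\tau\le C$, and so
\beq\label{E5}
\sigma\int_{-2\pi}^{2\pi}|\varphi_k(\tau)|^\nu d\tau\le C\,e^{-ck^2\lambda\ln T}.
\eeq
The third moment of $a_p/T$ is bounded, so again $e^{-i\tau N}\varphi_0^\nu\to e^{-u^2/2}$ for $\tau=u/\sigma$. Estimates (\ref{E3}) and (\ref{E4}) justify passing to the limit under the integral, and $J_0\to\int f\,dx$.

The second case, $T\to\infty$ and $v\to\infty$, is now immediate. Here $\lambda\ln T\to\infty$, because either $\ln T\ge\frac13\ln\nu$ or $\lambda\ge T$. By (\ref{E5}) all $J_k$ with $k\ne0$ tend to zero, and ${\cal M}(I)\to|I|$ as before.

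In the third case $v$ is bounded, and the lines are visible. Put $D_0=\nu^2/(4N)$. We first show that
\beq\label{clt}
\frac1{2\sigma}\sum_i(p_i-\langle p\rangle)\qquad{\rm and}\qquad\frac{D-D_0}{\sqrt v}
\eeq
converge jointly to independent standard normal variables. Discard the values $p<p_0=T\nu^{-1/2}(\ln\nu)^{-1/4}$, noting that $p_0\to\infty$ since $v$ is bounded. By (\ref{w}), such a value occurs on some edge with probability $O(\nu p_0^2/T^2)=o(1)$. These values contribute $O(\nu p_0/(T^2\sqrt v))=o(1)$ to $\langle D\rangle/\sqrt v$. For the remaining $p$ we have $d_p/\sqrt v=O((\ln\nu)^{-1/4})$, and
\[
\frac\nu v\sum_{p\ge p_0}w_pd_p^2\sim\frac{\nu}{16T^2v}\,\ln\frac T{p_0}=\frac2{\ln\nu}\,\ln\frac T{p_0}\to1 .
\]
Further, $\nu\langle d_p\rangle^2/v\to0$ and $\langle D\rangle-D_0=O(\lambda)=o(\sqrt v)$. The covariance of the two sums is $O(\nu/(\sigma\sqrt v))=o(1)$, because $pd_p$ and $\langle p\rangle\langle d_p\rangle$ are bounded. The Lindeberg theorem now gives the claim.

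Take an integer $n_0$ at a bounded distance from $y$, and put $\omega=u'/\sqrt v$ with $u'$ fixed. Since $2n$ is an integer,
\[
2\sqrt{2\pi}\,\sigma\,\langle{\bf 1}_{n=n_0}\,e^{-i\omega(D-D_0)}\rangle
=\frac\sigma{\sqrt{2\pi}}\int_{-2\pi}^{2\pi}e^{-i\tau(n_0+\nu/2)+i\omega D_0}\,\chi(\tau,\omega)^\nu d\tau .
\]
For $\tau=u/\sigma$ the integrand tends to $e^{-u^2/2-u'^2/2}$, by (\ref{clt}). Since $\nu\omega^2/T^2\to0$, estimates (\ref{E1}) and (\ref{E3}) again justify the limit, and the right side tends to $e^{-u'^2/2}$. By (\ref{X}), on these states $X-N=n_0-y-(D-D_0)$. L\'evy's continuity theorem therefore shows that their part of ${\cal M}$ differs by $o(1)$, uniformly on intervals, from the Gaussian of unit mass, centre $n_0-y$ and variance $v$.

It remains to exclude a contribution from distant $n_0$. Take $f(x)=[\sin(x/2)/(x/2)]^2$, whose transform vanishes outside $[-1,1]$. In $J_{\pm1}$ only $|\tau|\ge2\pi-1$ occurs, so these terms tend to zero by (\ref{E3}) and (\ref{E4}). Hence
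\[
\int f\,d{\cal M}\to\int f\,dx=\int f(x)\,\Theta(x+y)\,dx .
\]
The lines with $|n_0-y|\le R$ already supply this amount, up to $O(1/R)+o(1)$. Since $f\ge0$, and $f>1/2$ on $[-1,1]$, all the other lines together have mass $O(1/R)+o(1)$ on that interval. Letting $R\to\infty$ completes the proof of Theorem 1.

\bigskip

Formula (\ref{T1}) decides when the integer rule holds. The states form lines at
\beq\label{lines}
X=n+\frac\nu2-\frac{\nu^2}{4N},
\eeq
labelled by the integer (\ref{n}), each of width $\sqrt v$. If $v\to0$, almost all states near $N$ lie within $o(1)$ of these points. If $v\ge c$, the density $\Theta$ is bounded, and the states cannot concentrate on a progression with any fixed step. By (\ref{par}), \emph{the integer rule holds if and only if}
\beq\label{crit}
\nu=o\big((N^2/\ln N)^{1/3}\big).
\eeq
For large $T$ the entropy of a unit window is $S\sim2\nu\ln T$, while for bounded $T$ it is of order $N$. So (\ref{crit}) is equivalent to
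\beq\label{critS}
S=o\big((N\ln N)^{2/3}\big),
\eeq
and in the transition region
\[
v\sim\frac{\nu^3\ln N}{48N^2}\sim\frac9{128}\,\frac{S^3}{(N\ln N)^2}.
\]
For comparison, the leading entropy $\nu\ln Z(\mu)+\mu N$ is largest when $Z(\mu)=1$. This gives $\mu=1.722$ and $T=1.46$, as found in \cite{kk}. There $v$ is of order $N\ln N$, and the lines have merged completely.

These conclusions persist under the projection constraint $\sum m_i=0$ \cite{gm}, and when only $SU(2)$ singlets are counted \cite{su2}, provided $\nu\ge N^\varepsilon$. For given spins, the fraction of states with $\sum m_i=0$ is
\[
\frac1{2\pi}\int_{-\pi}^\pi\prod_i\frac{\sin(p_i\omega/2)}{p_i\sin(\omega/2)}\,d\omega ,
\]
and the fraction of singlets has an extra factor $1-\cos\omega$ under the integral. Put $\Sigma^2=\nu\langle j(j+1)\rangle/3$. The variable $p/T$ has uniformly exponential tails. Hence, outside an event of probability smaller than any power of $1/\nu$, three things hold: all $p_i\le T\nu^{1/10}$; a fixed fraction of the $p_i$ are at least $T$; and $\frac13\sum j_i(j_i+1)=\Sigma^2[1+O(\nu^{-1/4})]$. The exceptional event is negligible, since $\sigma$ and $\Sigma$ are at most powers of $\nu$. Outside it, the product is bounded by $e^{-c\nu\xi(\omega)}$ and tends to $e^{-u^2/2}$ for $\omega=u/\Sigma$. Thus (\ref{T1}) holds with $W_0$ multiplied by $(2\pi\Sigma^2)^{-1/2}$ in the first counting, and by $(8\pi\Sigma^6)^{-1/2}$ in the second.

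\bigskip

We turn to Theorem 2. Its hypotheses imply
\beq\label{range}
T\to\infty,\qquad\lambda\ln T\to\infty,\qquad\lambda\le T^{1/2-3\varepsilon}.
\eeq
The window has sharp ends, so an accuracy $e^{-V}$ requires control of all frequencies up to $e^V$. We must rule out that one of them accidentally makes the phases $ta_p$ nearly equal.

\begin{lemma}
Fix $0<\varepsilon<1/2$, and let $L=\exp(T^{1/2-\varepsilon})$. For large $T$ and $\sqrt T/3\le|t|\le L$,
\beq\label{lem}
1-|\varphi_k(\tau)|\ge c\,T^{-2}\ln^3T .
\eeq
\end{lemma}

To prove this, we construct a combination of the $a_p$, with coefficients $0,\pm1$, whose value is close to $1/|t|$. We may assume $t>0$. Put
\[
\ell=\ln t,\qquad\Gamma=\ln^3T,\qquad
H=\left\lceil\frac{(18/\varepsilon)^2\,\ell^2}{\ln T}\right\rceil,\qquad
b=\left\lfloor\sqrt{H/\ln T}\right\rfloor .
\]
For large $T$ we have $\ell\ge\frac13\ln T$, $H\le\ell^2\le T^{1-2\varepsilon}$, and $b\ge9\ell/(\varepsilon\ln T)\ge3$.

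The power sums of orders $0,\dots,b-1$ over a subset of $\{0,\dots,H\}$ can take at most $(H+2)^{b(b+1)/2}\le e^{2H/3}$ sets of values. There are $2^{H+1}$ subsets, so two of them have the same power sums. Subtracting them and shifting the index, we get $q_0,\dots,q_H\in\{0,\pm1\}$ with
\[
q_0\ne0,\qquad\sum_rq_r\,r^\kappa=0\quad(0\le\kappa<b).
\]
Use the representation $d_x=\frac1{2\pi}\int_{-1}^1\sqrt{1-u^2}\,(x+u)^{-1}du$, valid for real $x>1$. It gives
\[
\Lambda(x)=\sum_rq_r\,d_{x+r}=\int\frac{\rho(u)\,du}{x+u},\qquad
\rho(u)=\frac1{2\pi}\sum_{|u-r|<1}q_r\sqrt{1-(u-r)^2}.
\]
The density $\rho$ is supported in $[-1,H+1]$, satisfies $|\rho|\le1/\pi$, and has vanishing moments of orders below $b$. Therefore
\beq\label{G}
G(z)=\Lambda(H/z)=\sum_{\kappa\ge b}(-1)^\kappa\,\frac{z^{\kappa+1}}H\int\Big(\frac uH\Big)^\kappa\rho(u)\,du
\eeq
is analytic and bounded by 1 for $|z|\le1/2$. By Schwarz's lemma,
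\beq\label{small}
|\Lambda(x)|\le(2H/T)^b\le T^{-\varepsilon b}\le t^{-9}\qquad(x\ge T).
\eeq
Let $G_*$ be the Taylor polynomial of $G$ of degree $M=\lceil2\ell/\ln(\Gamma/2)\rceil=o(\ell)$. Cauchy's estimates give $|G-G_*|\le(2/\Gamma)^M\le t^{-2}$ for $|z|\le1/\Gamma$.

We shall use two classical facts \cite{be} about a polynomial of degree $M$ bounded by 1 on $[0,z_0]$. It is bounded by $6^M$ on the disc $|z|\le z_0$ (Bernstein), and its derivative is bounded by $2M^2/z_0$ on $[0,z_0]$ (Markov).

We claim that $t|\Lambda(x)|>1$ for some $x\ge H\Gamma$. If not, then $|G_*|\le2/t$ on $[0,1/\Gamma]$. Bernstein's bound, Cauchy's estimates and (\ref{G}) then give
\beq\label{mom}
\left|\int\Big(\frac uH\Big)^\kappa\rho(u)\,du\right|\le\frac{2H\,6^M\,\Gamma^{\kappa+1}}t\qquad(\kappa<M).
\eeq
We test $\rho$ against a polynomial peaked at the left end of its support, following the idea of \cite{bekos}. Let $E$ be the least odd integer above $48\sqrt{H+2}$, and put
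\[
Q(u)=\left(\frac{\sin E\vartheta}{E\sin\vartheta}\right)^4,\qquad u+1=(H+2)\sin^2\vartheta,\qquad\delta=\frac{H+2}{E^2}.
\]
This is a polynomial in $u$ of degree $2E-2=O(\ell/\sqrt{\ln T})$, which is less than $M$. Also $c\le\delta\le48^{-2}$. On $[-1,H+1]$ we have $0\le Q\le\min[1,\delta^2/(u+1)^2]$, and $Q\ge1/8$ where $u+1\le\delta$. On $[-1,0]$ only the term $r=0$ is present in $\rho$, so there $q_0\rho\ge\sqrt{u+1}/(2\pi)$. Consequently
\[
\left|\int Q\rho\,du\right|\ge\frac{\delta^{3/2}}{24\pi}-\frac{\delta^2}\pi\ge c .
\]
On the other hand, by Bernstein's bound the coefficients of $Q$ in powers of $u/H$ are at most $6^{2E}$. So (\ref{mom}) bounds the same integral by $4EH\,6^{M+2E}\,\Gamma^{2E}/t$. This is $t^{-1+o(1)}$, since $M$, $\ln H$ and $E\ln\Gamma$ are all $o(\ell)$. The contradiction proves the claim.

By the claim and (\ref{small}), the largest $x_*$ with $t|\Lambda(x_*)|=1$ lies between $H\Gamma$ and $T$. Put $z_*=H/x_*$ and $P=\lceil x_*\rceil$. On $[0,z_*]$ we have $|G_*|\le2/t$, and $0\le z_*-H/P\le z_*/P$. Markov's inequality gives
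\[
t\,|G_*(H/P)-G_*(z_*)|\le\frac{4M^2}P\le\frac{4\ell^2}{H\Gamma}\to0 .
\]
Hence $\frac12\le t|\Lambda(P)|\le1$. Since $\sum_rq_ra_{P+r}=-\Lambda(P)$, inequality (\ref{rel}) yields
\[
\sum_{p=P}^{P+H}[1-\cos(\psi_p-\psi)]\ge\frac cH .
\]
For these $p$ we have $w_p\ge cP/T^2\ge cH\Gamma/T^2$. Substitution in (\ref{cos}) proves the lemma.

We can now evaluate $W(I)/W_0=\int F\,d{\cal M}$, where $F(x)=e^{\mu x}{\bf 1}_I(x)$. The transform of $F$ is
\[
h(t)=\frac{\sinh[(\mu-it)\Delta/2]}{\pi(\mu-it)} .
\]
The function $F$ is a positive superposition of indicators of intervals, with bounded total weight. Superposing Selberg's functions, we get $f_-\le F\le f_+$ with transforms supported in $[-L,L]$ and $|h_\pm-h|\le C/L$. In particular $|h_\pm(t)|\le C/(1+|t|)$. Apply (\ref{J}) to both functions.

By the lemma, the terms with $|k|>\sqrt T/13$ contribute at most $C\sigma(\ln L)\,e^{-c\lambda\ln^3T}$. In the other terms, replacing $h_\pm$ by $h$ costs $O(1/L)$, by (\ref{E5}). Both errors are $o(e^{-V})$, by (\ref{range}). Again by (\ref{E5}), there is a fixed $k_0$ such that the terms with $k_0<|k|\le\sqrt T/13$ sum to $o(e^{-V})$. The part $|\tau|\le1$ of $J_0$ is exactly $\overline W/W_0$, and it tends to $\Delta$. The rest of $J_0$ is $O(\sqrt\nu\,e^{-c\nu})=o(e^{-V})$, since $\nu=\lambda T^2$.

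There remain the terms $J_{-k}$ with $1\le k\le k_0$, and their complex conjugates $J_k$. We have
\[
\varphi_{-k}(\tau)=\frac{Y_k(\mu-i\tau)}{Z(\mu)},\qquad Y_k(s)=\sum_{p\ge2}p\,e^{-sa_p+2\pi ikd_p}.
\]
Insert $p\,(e^{2\pi ikd_p}-1)=i\pi k/2-\pi^2k^2/(8p)+O(p^{-2})$ and use (\ref{sums}). For $k=1$ this gives
\[
Y_1(s)-Z(s)=\frac{i\pi}s-\frac{\pi^2}8\ln\frac2s+K-\frac{3\pi^2}{16}+O(|s\ln s|),
\]
and similarly for the other $k$. Dividing by $Z$ and expanding the logarithm to second order, we find
\beq\label{g}
g_k(s)=\ln\frac{Y_k(s)}{Z(s)}=\frac{i\pi ks}4-\frac{\pi^2k^2}{32}\,s^2\ln\frac2s+\gamma_ks^2+O(|s^3\ln s|),
\eeq
where the $\gamma_k$ are constants and $4\gamma_1=K-\pi^2/16$.

Fix a small $\eta>0$. The region $|\tau|>\eta/T$ contributes $O(\sqrt\nu\,e^{-c\nu})$, by (\ref{E3}) and (\ref{E4}). For $|\tau|\le\eta/T$,
\[
\nu\ln\varphi_{-k}(\tau)-i\tau N=\nu g_k(\mu)-\frac{\sigma^2\tau^2}2+\frac{\pi k\nu\tau}4
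+O\Big(\nu T^3|\tau|^3+\frac{\nu|\tau|\ln T}T\Big).
\]
Substitute $\tau=\pi k\nu/(4\sigma^2)+u/\sigma$. The two explicit terms in $\tau$ become $\pi^2k^2\lambda/16-u^2/2+o(1)$. Since $\nu\le T^{5/2}$, the error is $o(1)(1+|u|)+O(|u|^3/\sqrt\nu)$. It tends to zero at fixed $u$, and is at most $1+u^2/4$ in the whole region if $\eta$ is small. By (\ref{w}) and (\ref{g}),
\[
\nu g_k(\mu)=2\pi ik\,\frac{\nu^2}{4N}-\frac{\pi^2k^2}8\,\lambda\ln T+4\gamma_k\lambda+o(1).
\]
Dominated convergence therefore gives
\[
J_{-k}=\left[\frac{\sin\pi k\Delta}{\pi k}+o(1)\right]
\exp\left[2\pi iky-\frac{\pi^2k^2}8\,\lambda\ln T+\Big(4\gamma_k+\frac{\pi^2k^2}{16}\Big)\lambda\right].
\]
The terms with $k\ge2$ are $o(e^{-V})$. Adding $J_{-1}$ to its conjugate, dividing by $\overline W/W_0\to\Delta$ and taking the logarithm, we arrive at (\ref{T2}). This proves Theorem 2.

Some upper limit on $\nu$ is necessary in Theorem 2. Suppose $N^{3/4+\varepsilon}\le\nu\le N^{1-\varepsilon}$. For a large $C$, the probability that some $p_i$ exceeds $CT\ln N$ is $o(1/\sigma)$. By Theorem 1, such states are a vanishing fraction of $W(I)$. The others have at most $(\nu+1)^{CT\ln N}$ different sets of occupation numbers. Hence a single area eigenvalue carries a fraction at least $\exp(-CT\ln^2N)$ of $W(I)$, and the entropy jumps by that order when the eigenvalue enters the window. Here $\lambda\ge TN^{4\varepsilon}$, so the jump is much larger than $e^{-V}$, and the continuous formula (\ref{T2}) cannot hold. Thus the exponent $5/7$ cannot be raised above $3/4$. We have not settled the range between the two.

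\bigskip

We close with some remarks on earlier work. The relation between $A$ and $n$ obtained in \cite{khr}, and the similar one with $\nu$ in \cite{kk}, describe the mean area in the state of maximum entropy. By (\ref{critS}), they do not describe a line structure of the area eigenvalues in that state. The state count summed over $\nu$, and the Immirzi parameter that follows from it \cite{kk,gm,dl}, are not changed by our results. The leading entropy at fixed $\nu$ was obtained in \cite{gp}. The case of bounded $T$ in Theorem 1 is essentially Stone's local limit theorem \cite{sto}. What is new in Theorem 1 is the uniformity in $T$, which produces the factor $\Theta$ and the threshold (\ref{crit}).

The closest work is that of Barbero and Villase\~nor \cite{bv}, from which we take the picture of Gaussian peaks labelled by an integer. They sum over the number of edges, so that small spins dominate, and they obtain the fading of the steps within a Gaussian model. They note that this model does not exclude a revival at larger areas, a difficulty connected with poles whose real parts accumulate at the leading one \cite{bv2}. In the range of Theorem 2 all such higher frequencies are controlled by Lemma 1. To our knowledge, (\ref{T2}) is the first determination of the leading oscillation of the entropy with the exact spectrum and a sharp window. The pigeonhole step in the lemma is the classical one for the Prouhet--Tarry--Escott problem (see \cite{bekos}), and vanishing power sums were used to produce small sums of square roots in \cite{qw}.

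Finally, an effective equidistant spectrum has been argued for in \cite{hol,maj}, without an estimate of the line width. For the counting considered here, formula (\ref{T1}) supplies this width. It shows that a large mean spin is not sufficient for equal spacing: the condition is $T^2\gg\nu\ln\nu$.

\end{document}
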